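# Multicritical Scaling and Chaotic Repellers in the Antiferromagnetic Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-site antiferromagnetic Ising model on the Husimi tree near its marginal point of fully developed chaos, for every coordination number $\gamma\ge4$. In a whole neighbourhood of this point, with no temperature or field excluded, the free energy of cylinders obeys an explicit scaling law in three variables. The finite-size partition function has an explicit limit in the complex "temperature" plane. The point is a corner of a region of Cantor repellers. First order transitions occur in this region, and their values $\beta_c$ fill exactly the interval $(\ln2/\ln(\gamma-1),1)$. On its tangent boundary the transition is continuous, and for $\gamma\ge5$ every exponent greater than one occurs.

&nbsp;

A chaotic set can be described by a free energy built from the lengths of its cylinders, and singularities of this function mark changes in the dominant type of orbit [1]. Spin models on recursive lattices provide such sets, with temperature and field as control parameters. The aim of this Letter is to find this free energy, with proofs, on an open set of parameters of one such model.

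Chaos in the three-site antiferromagnetic Ising model (TSAI) on the Husimi tree was found by Monroe [2]. For $\gamma=4$, Ananikian, Dallakian, Izmailian and Oganessyan [3] singled out the point where the critical orbit lands on a neutral fixed point. They reported numerically a first order transition there at $\beta_c=0.89$. A later study [4] called such values approximate and noted that the theory of neutral points suggests $\beta_c=1$. For a single map with a Markov return map that theory is well developed [5–7], and the sharpest asymptotics we know are those of Arima and Jaerisch [8]. Finite-size scaling is known for renewal models [9]. These results do not cover a neighbourhood of the point of [3], where the critical orbit can recur and the return map is not Markov. Unfoldings of a tangent bifurcation have been treated on selected sets of parameters [10], and dimension asymptotics are known near the Chebyshev map, whose fixed point is repelling [11].

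Here we obtain the scaling law for all nearby parameters at once, together with its finite-size form. The main step is a bound on orbits passing near the critical point that assumes nothing about the critical orbit. We then find the exact range of the transitions of the Cantor repellers of the model.

The tree has $\gamma$ triangles at each site, and the Hamiltonian is $-J_3'\sum_\triangle S_iS_jS_l-h'\sum_iS_i$ with $S_i=\pm1$ and $J_3'<0$. Put $k=\gamma-1\ge3$, $z=e^{2J_3'/T}\in(0,1)$ and $\mu=e^{2h'/T}>1$. The recursion of [3] is

$$f(x)=\frac{z\mu^2x^{2k}+2\mu x^k+z}{\mu^2x^{2k}+2z\mu x^k+1}.$$

With $H=\ln\mu$ and $s=\ln(\mu x^k)$ it becomes the even map

$$G(s)=H-k\varphi(s),\qquad \varphi(s)=\ln\frac{\cosh s+z}{1+z\cosh s}.\tag{1}$$

We write $c_n=G^n(0)$, so $c_1=H$ is the maximum. With $\theta=(1-z)/(1+z)$ we have $\tanh(\varphi/2)=\theta\tanh^2(s/2)$, and for $s>0$

$$\varphi'=\frac{2\sinh\varphi}{\sinh s},\qquad \frac{1-z^2}{\varphi'}=z\Big(\sinh s+\frac2{\sinh s}\Big)+(1+z^2)\coth s.\tag{2}$$

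For $w=\sinh s+2/\sinh s$, the expression $2ww''-w'^2$ equals $\sinh^2s+11+16\sinh^{-2}s+12\sinh^{-4}s$. For $w=\coth s$ it equals $(4\cosh^2s-1)/\sinh^4s$. Both functions thus have strictly convex square roots, and so does $1/\varphi'$. Hence $G$ has negative Schwarzian derivative, and $\varphi'$ first rises and then falls. Also $|G'|<k$.

Let us locate the point of [3] for general $k$. On the *crisis line* $c_2=-H$, the point $-H$ is fixed, with multiplier $M$, and

$$\theta=\frac{\tanh(H/k)}{\tanh^2(H/2)},\qquad M=\frac{2k\sinh(2H/k)}{\sinh H}.\tag{3}$$

Since $t\coth t$ increases, $M'(H)<0$, and $M$ falls from 4 to 0. So $M=1$ at a unique $H_0$. As $(\ln\theta)'=2(2/M-1)/\sinh H$, the value of $\theta$ increases to 1 on $[H_0,\infty)$ and is therefore physical there. Call the point so obtained $O=(z_0,H_0)$. For $\gamma=4$ it has $\cosh(H_0/3)=(3+\sqrt{10})/2$, as in [3].

From $\sinh H_0>4H_0$ we get $\sinh H_0>8$. Therefore $4\cosh^2(2H_0/k)=4+k^{-2}\sinh^2H_0<\cosh^2H_0$, and (2) gives $G''(-H_0)>0$. By the shape of $\varphi'$, we have $G(s)>s$ on $(-H_0,0]$ at $O$.

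Near $O$, let $s_1$ be the point near $-H_0$ with $G'(s_1)=1$, and let $A=G''(s_1)/2$. In the coordinate $u=A(s-s_1)$ the map reads

$$u\mapsto u+\varepsilon+u^2+O(u^3),\qquad \varepsilon=A(G(s_1)-s_1),\qquad \delta=A(c_2-s_1).\tag{4}$$

Thus $\varepsilon$ unfolds the tangency and $\delta$ is the landing place of the critical orbit. They are local coordinates in the temperature–field plane. Indeed $\partial\varepsilon/\partial H=A$ at fixed $z$, while along the crisis line $\varepsilon=O(\delta^2)$ and $M=1+2\delta+O(\delta^2)$.

Now take $I=[c_2,c_1]$, which is $[f(1),1]$ in the variable $x$. An $n$-cylinder is a maximal subinterval of $I$ on which $s,G(s),\dots,G^{n-1}(s)$ do not vanish. With $l$ its length in $x$, set

$$Z_n(\beta)=\sum l^{\,\beta},\qquad \tau=1-\beta.$$

Let $P^+$ and $P^-$ be the upper and lower limits of $n^{-1}\ln Z_n$. When they agree, $P=-F$, where $F$ is the free energy of [3]. Note that $Z_n$ is nondecreasing in $n$ for $0<\beta\le1$ and nonincreasing for $\beta\ge1$.

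Let $U_\varepsilon$ solve $U'=-U^2-\varepsilon$ with $U(0+)=+\infty$. It equals $\sqrt\varepsilon\cot(\sqrt\varepsilon\,t)$, $1/t$ or $\sqrt{-\varepsilon}\coth(\sqrt{-\varepsilon}\,t)$ according to the sign of $\varepsilon$. In the first case put $U=-\infty$ for $t\ge\pi/\sqrt\varepsilon$. Define

$$\Psi(p;\varepsilon,\delta)=\frac p{\sqrt\pi}\int_0^\infty e^{-pt}\big(U_\varepsilon(t)-\delta\big)_+^{1/2}dt,\qquad \Pi(y;\varepsilon,\delta)=\inf\{p>0:\Psi(p)>y\}.\tag{5}$$

The function $\Psi$ is jointly continuous, and strictly increasing and unbounded in $p$. Hence $\Pi$ is continuous, and rescaling $t$ gives $\Pi(\sqrt\sigma y;\sigma^2\varepsilon,\sigma\delta)=\sigma\Pi(y;\varepsilon,\delta)$.

Moreover, $\Psi$ is the Laplace exponent of a possibly killed subordinator, whose Lévy measure has tail $\pi^{-1/2}(U_\varepsilon-\delta)_+^{1/2}$. Let $L_t$ be its first passage time above $t$. This process is continuous because the Lévy measure is infinite [12]. From $\int_0^\infty e^{-pt}\Pr(L_t>v)\,dt=e^{-v\Psi(p)}/p$ we see that $\mathbb Ee^{yL_t}$ is entire in $y$, and

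$$\int_0^\infty e^{-pt}\,\mathbb Ee^{yL_t}\,dt=\frac{\Psi(p)}{p\,(\Psi(p)-y)}\qquad(y<\Psi(p)).\tag{6}$$

The model enters the first two results only through $\varepsilon$, $\delta$ and one constant $\kappa=\kappa(\gamma)>0$, given in (14).

**Result 1.** *As $(\varepsilon,\delta,\tau)\to0$ in any manner with $\tau\ge0$,*

$$P^\pm(1-\tau)=\Pi(\kappa\tau;\varepsilon,\delta)+o\big(\tau^2+|\delta|+\sqrt{|\varepsilon|}\big).$$

**Result 2.** *Let the parameters approach $O$ with $n^2\varepsilon\to\hat\varepsilon$ and $n\delta\to\hat\delta$, and let $L$ correspond to $(\hat\varepsilon,\hat\delta)$. Then, locally uniformly in $y\in\mathbb C$,*

$$\frac{Z_n\big(1-y/(\kappa\sqrt n)\big)}{Z_n(1)}\longrightarrow\mathbb Ee^{yL_1}.$$

At $O$ itself $\Psi=\sqrt p$, so $P\sim\kappa^2(1-\beta)^2$ as $\beta\uparrow1$. The transition there is a continuous one at $\beta=1$. The limit in Result 2 is then $e^{y^2}\operatorname{erfc}(-y)$, so the transition is rounded over a width of order $n^{-1/2}$. By Hurwitz's theorem each zero $y_j$ of $\operatorname{erfc}(-y)$ gives a zero of $Z_n$ at $\beta=1-(y_j+o(1))/(\kappa\sqrt n)$.

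Where, then, does the model have first order transitions? Let the *repeller region* consist of the parameters for which $G$ has a negative fixed point and the largest one, $-b$, satisfies $b<H$. The points whose orbits stay in $[-b,b]$ form a Cantor set. Let $d$ be its Hausdorff dimension. Necessarily $G'(-b)\ge1$.

**Result 3.** *In the repeller region $P(\beta)$ exists for all $\beta>0$. It is positive for $\beta<d$ and zero for $\beta\ge d$.*

*(a) If $G'(-b)>1$, then $P\asymp d-\beta$ as $\beta\uparrow d$, so the transition is of first order. The values of $\beta_c=d$ that occur fill exactly $(\ln2/\ln k,1)$.*

*(b) If $G'(-b)=1$, then $P\asymp(d-\beta)^{1/(2d-1)}$. The exponents that occur fill exactly $(1,\ln3/\ln\frac43)$ for $\gamma=4$, and $(1,\infty)$ for $\gamma\ge5$.*

*(c) As the parameters approach $O$ within the region, $\kappa(1-d)\sim\big(A(-b-c_2)/\pi\big)^{1/2}$.*

The equality $\beta_c=d$ and the form of the exponent follow the known mechanism of [5–8]. The exact ranges and (c) are the new parts of Result 3.

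&nbsp;

To prove these statements we pass to a return map. Below, $c$ and $C$ are positive constants, $|\cdot|$ is length in $s$, and countable sets of end points are ignored.

Let $a>0$ be the positive fixed point, $Y=(-a,a)$, and $\psi>0$ the right inverse branch of $G$. A *cell* of order $n$ is a maximal subinterval of $I$ on which $s,\dots,G^{n-1}(s)$ avoid $0$ and $\pm a$. A point that hits $\pm a$ before time $n$ has $G^n(s)=a$, so each cylinder splits into at most two cells. With $\rho=dx/ds$ and $\Delta_n(s)$ the cell containing $s$, it follows that for $\beta>0$

$$Z_n(\beta)=e^{O(\tau)}\int_I\rho(s)\,|\Delta_n(s)|^{-\tau}ds.\tag{7}$$

Let $r(s)\le\infty$ be the return time to $Y$, and $R=G^r$ the return map. An excursion starts in $Y$, makes one step to the right of $Y$, and then stays on the left until it returns. Put $a_0=a$ and $a_{j+1}=-\psi(a_j)$ for as long as this is defined. The sequence decreases. Since $G^2$ increases on $(0,a)$, for $i\ge2$ the set

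$$D_i=\{0<s<a:r(s)\ge i\}=\{0<s<a:G^2(s)<a_{i-2}\}$$

is empty or an interval adjacent to 0. We put $D_1=D_2$ and $Y_i=D_i\setminus D_{i+1}$.

Fix $q\in(\psi(0),H_0)$ near $O$, or $q\in(\psi(0),b)$ in the repeller region. Let

$$\hat Y=(-q,q),\qquad N=\min\{n\ge2:c_n>-q\}\le\infty.$$

Then $c_n\notin\hat Y$ for $1\le n<N$. Call an excursion *regular* if $r<N$. Put $V=D_N\cup(-D_N)$ if $N<\infty$, and $V=\emptyset$ otherwise.

The inverse branches $\pm v_r=\pm\psi\circ\psi\circ(-\psi)^{r-2}$ of regular excursions are defined on $\hat Y$ and map it into $(-\psi(0),\psi(0))$. Recall that if $v^{-1}$ has negative Schwarzian, then $|v'|^{-1/2}$ is concave and $v$ does not expand hyperbolic metrics [13]. So for a composition $v_w$ of $m$ regular branches,

$$|(\ln|v_w'|)'|\le C,\qquad |v_w'|\le Ce^{-cm}\qquad\text{on }Y,\tag{8}$$

uniformly near $O$. We write $t_w$ for the total time of the word $w$. The generalized Frobenius–Perron operator is

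$$\mathcal L_{\beta,p}\,\xi=\sum_{2\le r<N}e^{-pr}|v_r'|^\beta\,\big[\xi(v_r)+\xi(-v_r)\big].$$

When this series converges, $\mathcal L$ preserves the closed convex cone generated by the functions $|v_w'|^\beta$. By (8) and Schauder's theorem it has an eigenfunction $Q$ with $\int_YQ=1$ and $|(\ln Q)'|\le C$. Its eigenvalue $\Lambda(\beta,p)$ satisfies $\mathcal L^m1\asymp\Lambda^m$.

This eigenvalue bounds the pressure from below:

$$0<\beta\le1,\quad p>0,\quad\Lambda(\beta,p)\ge1\quad\Longrightarrow\quad P^-(\beta)\ge p.\tag{9}$$

Indeed, $E_t=\sum_{t_w=t}\inf_Y|v_w'|^\beta$ is supermultiplicative, and $\sum_tE_te^{-pt}=\infty$. Hence $\sup_tt^{-1}\ln E_t\ge p$. Since $Z_{t+1}\ge cE_t$ and $Z_n$ is nondecreasing, (9) follows.

For an upper bound, let $\mathcal S$ be the sum of $e^{-pn}|\Delta|^\beta$ over the cells $\Delta\subset Y$ of all orders $n\le n_0$. Let $\mathcal S_V$ be the part coming from cells whose first excursion is completed before time $n$ and is not regular. Strip from a cell its initial completed regular excursions. What remains is either $\pm D_i$, of order $i$, or a cell counted in $\mathcal S_V$. Hence, if $\Lambda<1$,

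$$\mathcal S\le\frac C{1-\Lambda}\Big(\sum_ie^{-pi}|D_i|^\beta+\mathcal S_V\Big).\tag{10}$$

The maps $G$ and $G^2$ send $(0,a)$ onto $(a,c_1)$ and $(c_2,a)$ with bounded slope. So a bound on $\mathcal S$ that is independent of $n_0$ also bounds $\sum_ne^{-pn}Z_n$, up to a constant factor.

&nbsp;

How does $\Lambda$ behave near $O$? Consider any sequence of parameters and scales $\sigma\to0$ with

$$\varepsilon/\sigma^2\to\hat\varepsilon,\qquad\delta/\sigma\to\hat\delta,\qquad\tau/\sqrt\sigma\to\hat\tau,\qquad p=\hat p\sigma,\quad\hat p>0.\tag{11}$$

Write $\hat\Psi=\Psi(\hat p;\hat\varepsilon,\hat\delta)$. Near zero, $G^2(s)-c_2\sim Bs^2$. From now on $A$ and $B$ denote the values at $O$; in particular $B=k\theta/2$. We claim that

$$|D_i|\le C(i^{-1}+\sigma)^{1/2},\qquad \frac{|D_{\lfloor t/\sigma\rfloor}|}{\sqrt\sigma}\to\left(\frac{(U_{\hat\varepsilon}(t)-\hat\delta)_+}{AB}\right)^{1/2},\qquad N\ge\frac c\sigma,\qquad|V|\le C\sigma.\tag{12}$$

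Let $u_j$ be the $u$-coordinate of $a_j$. It falls below a small fixed level in a bounded number of steps. Take $K$ large. By (4), $1/u_j$ then grows by at least $1/4$ per step as long as $u_{j+1}\ge K\sigma$. Thus $u_j\le C/j$ up to the first index $j_K$ with $u_j<K\sigma$. Moreover $\sigma j_K\le4/K+o(1)$ and $u_{j_K}/\sigma\to K$.

After $j_K$, and while it exceeds $\hat\delta-1$, the sequence $u_j/\sigma$ is an Euler scheme for $U'=-U^2-\hat\varepsilon$, with step $\sigma$ and local error $o(\sigma)$. The solution starting from $K$ is a shift of $U_{\hat\varepsilon}$ by a time $O(1/K)$. Letting $K\to\infty$ gives $\sigma^{-1}(u_{\lfloor t/\sigma\rfloor}-\delta)_+\to(U_{\hat\varepsilon}(t)-\hat\delta)_+$. The quadratic behaviour of $G^2$ now gives the first two claims.

The critical orbit enters at $u=\delta$ and moves by $O(\sigma^2)$ per step while $u=O(\sigma)$. This gives the third claim. For the last, let $N<\infty$ and fix $m$ with $a_m<-q$ near $O$. Pulling the inequality $a_m<c_N$ back along the left branch gives $a_{N-2}<c_{m+2}$. So $G^2(V)\subset[c_2,c_{m+2}]$, an interval of length $O(\sigma^2)$. This proves (12).

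By Hölder's inequality, $\sum_{i\le r<2i}|Y_r|^{3/4}\le i^{1/4}|D_i|^{3/4}$. Summing over dyadic blocks and using (12), we obtain

$$\sum_{r\ge i}e^{-pr}|Y_r|^{3/4}\le Ci^{-1/8}.\tag{13}$$

At $O$ we have $|D_i|\le Ci^{-1/2}$, so there (13) also holds with $p=0$.

Let $\mathcal L_0$ be the operator at $O$ with $\beta=1$ and $p=0$. It is the Frobenius–Perron operator of a map whose full branches satisfy (8) and fill $Y$. Such a map has an invariant density $Q_0>0$, and $\mathcal L_0^m\xi\to Q_0\int\xi$ uniformly for Lipschitz $\xi$ [14]. Put

$$\chi=\int_YQ_0\ln|R'|\,ds,\qquad\omega=2Q_0(0)\sqrt{\frac\pi{AB}},\qquad\kappa=\frac\chi\omega.\tag{14}$$

Here $\chi$ is finite by (13) and positive by (8).

Along (11) each fixed branch converges, after identifying the intervals $Y$ by rescaling. With (13), this shows $\mathcal L\to\mathcal L_0$ on bounded equi-Lipschitz sets. Any limit point of $(\Lambda,Q)$ is therefore a positive normalized eigenpair of $\mathcal L_0$. Hence $Q\to Q_0$ uniformly.

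Integrating $\mathcal LQ=\Lambda Q$ gives the identity

$$\Lambda-1=\int_{r<N}Q\,(|R'|^\tau-1)e^{-pr}-\int_YQ\,(1-e^{-pr})-\int_VQe^{-pr}.\tag{15}$$

On $\pm Y_r$ we have $\big||R'|^\tau-1\big|\le C|\tau||Y_r|^{-1/4}$. By (13) the first term is therefore $\tau(\chi+o(1))$. The third term is $O(\sigma)$. By (12) and dominated convergence, the second integral is

$$(e^p-1)\sum_ie^{-pi}\int_{D_i\cup(-D_i)}Q=\omega\sqrt\sigma\,(\hat\Psi+o(1)).\tag{16}$$

Thus

$$\Lambda=1+\omega\sqrt\sigma\,\big(\kappa\hat\tau-\hat\Psi+o(1)\big).\tag{17}$$

&nbsp;

It remains to control the orbits that pass through $V$. This set is short, but an orbit may return to it repeatedly with no expansion at all. We show that along (11), with $\tau\ge0$,

$$\mathcal S_V\le C\sigma\,(\mathcal S+1/p),\tag{18}$$

whatever the critical orbit does. The counting below adapts the "bad pull-backs" of Przytycki and Rivera-Letelier [15].

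Assume $N<\infty$ and let $s\in V$. Call $t\ge1$ a *visit* if $G^t(s)\in Y$. Let $J$ be the maximal real interval around $s$ on which $s,\dots,G^{t-1}(s)$ do not vanish. Call the visit *good* if $G^t(J)\supset\hat Y$.

Suppose the visit $t$ is not good. Then $G^t$ sends an end point of $J$ into $\hat Y$. Since $t\ge2$, both end points of $J$ hit 0 before time $t$. Let $t'<t$ be the last time at which this end point does so. Then $c_{t-t'}\in\hat Y$, so $t-t'\ge N$. At the times $t'+1,\dots,t-1$ the orbit of $s$ has the signs of $c_1,\dots,c_{t-t'-1}$. These begin with $+,-$, which forces $G^{t'+1}(s)>\psi(0)>a$. Hence $G^{t'}(s)\in Y$, so $t'$ is zero or an earlier visit.

If there has been no good visit up to time $t$, we can repeat the argument at $t'$. The signs on $[0,t)$ therefore split into blocks of length at least $N$, each determined by its length and first sign. Put $\nu=\sigma^{3/4}$. Since $N\ge c/\sigma$, the total weight $\sum e^{-\nu t}$ of all such sequences, including the empty one, is at most

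$$\sum_{m\ge0}\Big(2\sum_{j\ge N}e^{-\nu j}\Big)^m\le2.\tag{19}$$

At the first good visit $t$, put $W=J\cap G^{-t}(Y)$ and $t(W)=t$. No point of $W$ hits $0$ or $\pm a$ before time $t$, so all points of $W$ have the same visits and the same first good visit. The intervals $W$ are thus disjoint and lie in $V$. Each is mapped onto $Y$ with bounded distortion.

An interval $W$ is determined by a sequence counted in (19), followed by one sign and the length of one excursion. The same holds for a cell of order $n$ in $V$ with no good visit before time $n$, whose last excursion is unfinished. Therefore $\sum_We^{-\nu t(W)}\le4/\nu$, and there are at most $4e^{\nu n}/\nu$ such cells of order $n$.

For small $\sigma$ we have $\tau\nu\le p/2$ and $(4/\nu)^\tau\le2$. Hölder's inequality with exponents $1/\beta$ and $1/\tau$ now gives

$$\sum_W|W|^\beta e^{-pt(W)}\le|V|^\beta\Big(\sum_We^{-\nu t(W)}\Big)^\tau\le2|V|^\beta.$$

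A cell with a good visit is the pull-back to some $W$ of a cell in $Y$. Such cells therefore contribute at most $C|V|^\beta\mathcal S$ to $\mathcal S_V$. By Hölder's inequality again, the remaining cells contribute at most

$$\sum_ne^{-pn}|V|^\beta\,(4e^{\nu n}/\nu)^\tau\le C|V|^\beta/p.$$

Since $|V|^\beta\le C\sigma$, this proves (18).

Suppose now that $\hat\Psi>\kappa\hat\tau$. By (17), $1-\Lambda\ge c\sqrt\sigma$, and by (12), $\sum_ie^{-pi}|D_i|^\beta\le C/\sqrt\sigma$. Then (10) and (18) give $\mathcal S\le C/\sigma+C\sqrt\sigma\,\mathcal S$, so $\mathcal S\le C/\sigma$ for every $n_0$. As $Z_n$ is nondecreasing, we conclude that

$$Z_n(\beta)\le Ce^{pn}\qquad\text{for all }n.\tag{20}$$

Result 1 follows. Given a sequence $(\varepsilon,\delta,\tau)\to0$, take $\sigma=\tau^2+|\delta|+\sqrt{|\varepsilon|}$ and pass to a subsequence satisfying (11). Let $\hat\Pi=\Pi(\kappa\hat\tau;\hat\varepsilon,\hat\delta)$. If $\hat p>\hat\Pi$, then (20) gives $P^+\le\hat p\sigma$ eventually. If $0<\hat p<\hat\Pi$, then (17) and (9) give $P^-\ge\hat p\sigma$ eventually. In any case $P^-\ge0$. Hence $P^\pm/\sigma\to\hat\Pi$, and the continuity and homogeneity of $\Pi$ complete the proof. ∎

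&nbsp;

To obtain Result 2, first take $\tau\le0$ in (11), so that the integrand in (7) is bounded. We claim that

$$p\sum_ne^{-pn}Z_n(\beta)\to Z_1(1)\,\frac{\hat\Psi}{\hat\Psi-\kappa\hat\tau},\tag{21}$$

where $Z_1(1)$, the $x$-length of $I$, is evaluated at $O$.

Fix $j$ and discard the points that need more than $j$ steps to enter $Y$. They have measure $O(1/j+\sigma)$, and so change the left side of (21) by that amount at most. The finitely many entrance branches carry the rest of $\rho$ to a positive Lipschitz density $\rho_j$ on $Y$. They change the weights only by factors $1+o(1)$.

Cells containing a completed excursion that is not regular contribute to the left side of (21) at most

$$C\sum_m\int_V\mathcal L_{1,p}^m1\le\frac{C|V|}{1-\Lambda(1,p)}=O(\sqrt\sigma).$$

By (8), the other cells contribute

$$(1+o(1))\,p\sum_{m\ge0}\sum_{i\ge1}e^{-pi}|D_i|^{-\tau}\int_{D_i\cup(-D_i)}\mathcal L^m\rho_j.$$

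The factor $|D_i|^{-\tau}$ tends to 1 uniformly when $|D_i|\ge\sigma^2$, and the other values of $i$ are negligible.

Given $\eta>0$, the convergence of $\mathcal L_0^m$ and the convergence $\mathcal L\to\mathcal L_0$ provide a fixed $m_0$ with the following property. For small $\sigma$, the function $\mathcal L^{m_0}\rho_j$ is within a factor $1\pm\eta$ of $\Lambda^{m_0}Q\int\rho_j$. By positivity the same holds for every $m\ge m_0$, while the terms $m<m_0$ contribute $O(\sqrt\sigma)$. Sum over $i$ by (16) and over $m$ by (17). Letting $\eta\to0$ and $j\to\infty$ proves (21).

By (21) and (6), the Laplace transform of $t\mapsto Z_{\lceil t/\sigma\rceil}(\beta)/Z_1(1)$ converges to that of $\mathbb Ee^{\kappa\hat\tau L_t}$. The functions are bounded and monotone in $t$, and the limit is continuous. The continuity theorem for Laplace transforms therefore gives pointwise convergence. With $\sigma=1/n$ and $t=1$, this is Result 2 for real $y\le0$.

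For complex $y$ use $|Z_n(\beta)|\le Z_n(\operatorname{Re}\beta)$. Since $\Psi$ is unbounded, (20) shows that the entire functions in Result 2 are locally bounded. Vitali's theorem extends the convergence to all $y\in\mathbb C$. ∎

&nbsp;

Finally let us turn to the repeller region. There $c_2<-b$, so $N=\infty$ and $\mathcal S_V=0$. By (9) and (10),

$$P(\beta)=\inf\{p>0:\Lambda(\beta,p)<1\}\qquad(0<\beta\le1).$$

The points with $|s|<\psi(b)$ never return to $Y$. Each half of this hole lies in one cylinder of every order, so $P=0$ also for $\beta>1$.

The negative fixed points of $G$ correspond to the positive zeros of $g(s)=H+s-k\varphi(s)$, and $b$ is the first zero. If $G'(-b)=1$, the shape of $\varphi'$ forces $b$ to be the larger of two roots of $k\varphi'=1$. The tangency is then quadratic. Since $a_j\downarrow-b$ and $G^2$ has nonzero slope outside the hole, we get $|Y_r|\asymp G'(-b)^{-r}$ in case (a) and $|Y_r|\asymp r^{-2}$ in case (b).

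Thus $\Lambda(\beta,0)$ is finite for $\beta>0$ in case (a) and for $\beta>1/2$ in case (b), and it diverges at these thresholds. Its logarithm is convex and, by (8), strictly decreasing. Also $\Lambda(1,0)<1$, because of the hole. So it takes the value 1 exactly once. By Bowen's formula for infinite conformal systems [16], this happens at the dimension of the limit set of the maps $\pm v_r$. That dimension is $d$, because the repeller is a countable union of smooth copies of the limit set and a countable set. Hence $P>0$ exactly for $\beta<d$, we have $d<1$, and $d>1/2$ in case (b).

Apply $\mathcal L_{\beta,p}$ to the eigenfunction of $\mathcal L_{\beta,0}$. For $\beta$ near $d$, positivity and (8) give

$$\Lambda(\beta,0)-\Lambda(\beta,p)\asymp\sum_r|Y_r|^\beta(1-e^{-pr})\asymp\begin{cases}p&\text{in case (a)},\\ p^{2\beta-1}&\text{in case (b)}.\end{cases}$$

Set $p=P(\beta)$ and use $\Lambda(\beta,0)-1\asymp d-\beta$. Both power laws follow, since $(d-\beta)^{1/(2\beta-1)}\asymp(d-\beta)^{1/(2d-1)}$.

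For (c), Result 1 shows that $d\to1$ as the parameters approach $O$. On a fixed interval to the right of $-b$ we have $G(s)\ge s+c(s+b)^2$. Hence $a_j+b\le C/j$, and the set $\{i\le r<\infty\}$ has length at most $Ci^{-1/2}$. So (13) holds with $p=0$, and again $Q\to Q_0$. At $\beta=d$ and $p=0$, the identity (15) gives $\chi(1-d)\sim2Q_0(0)\psi(b)$. Since $B\psi(b)^2\sim-b-c_2$, this is (c).

It remains to find the ranges. From $\sup|G'|<k$ we get $\Lambda(\beta,0)>2\sum_{r\ge2}k^{-\beta r}$. This sum equals 1 at $\beta=\ln2/\ln k$, so $d>\ln2/\ln k$.

We now exhibit two curves leaving $O$ on which all the allowed values occur. Along each, the branches vary continuously and the estimates on $|Y_r|$ are locally uniform. Hence $d$ is continuous, and it tends to 1 at $O$. It suffices to find its limit as $z\to0$. We use the fact that

$$\varphi'(s)=\frac{1+o(1)}{1+z\cosh s}\qquad(z\to0,\ s\to\infty).\tag{22}$$

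We also use that each branch $v_r$ on $Y$ involves only slopes of $G$ at points with $\psi(b)\le|s|\le b$, and that $\psi(b)\ge(H-b)/k$.

The first curve is the crisis line (3) with $H>H_0$. There $g(H)=0$ and $g'(H)=1-M>0$, so $b<H$. A tangent zero $b$ would make $g$ positive beyond it, so we are in case (a). As $H\to\infty$, we have $z\sim e^{-2H/k}$. Since $1/(k-1)<2/k$, it follows that $b=H/(k-1)+O(1)$ and $z\cosh b\to0$. Also $\psi(b)\to\infty$. By (22) all the relevant slopes tend uniformly to $k$, and so $d\to\ln2/\ln k$. This proves (a).

For the second curve take $z<z_0$, let $b$ be the larger root of $k\varphi'=1$, and put $H=k\varphi(b)-b$. The root exists because $\varphi'$ decreases with $z$. As $z\to0$ we have $b\to\infty$, $z\cosh b\to k-1$ and $H-b=(k-2)b+O(1)\to\infty$. Equality $H=b$ can hold only at $O$. The whole curve therefore lies in the repeller region, in case (b).

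With $w=b-|s|$, the relevant slopes converge uniformly to $k/(1+(k-1)e^{-w})$. From $k\varphi(b)-k\varphi(a)=b+a$ we get $b-a\to\infty$, and one backward step reduces $w$ by a factor at most $k$. Hence $|v_r'|\to k^{-r}$ uniformly on $Y$ for each fixed $r$.

To control large $r$, note that all these slopes are at least 1, and at least $1+c$ where $w\ge1$. On $0\le w\le1$ the left branch converges smoothly to $w\mapsto k\ln((e^w+k-1)/k)$, which has a quadratic tangency. So $j$ backward steps starting in $[1/k,1]$ contract by $C(j+1)^{-2}$, uniformly. Together these facts give

$$|v_r'|\le C\max_{0\le i\le r-2}(1+c)^{-i}(r-1-i)^{-2}\le Cr^{-2}.$$

By dominated convergence, $\Lambda(\beta,0)\to2\sum_{r\ge2}k^{-\beta r}$ for every $\beta>1/2$. With the lower bounds on $d$, this gives $d\to\max(1/2,\ln2/\ln k)$. Substituting in $1/(2d-1)$ proves (b). ∎

&nbsp;

In summary, the point of fully developed chaos of [3] is a multicritical point of the TSAI model. One explicit function, (5), governs the free energy and the finite-size partition function around it. It covers the intermittent, the attracting and the repelling regimes together, for every $\gamma\ge4$. The first order transition at positive "temperature" belongs to the Cantor repellers beyond this point. For $\gamma=4$ every $\beta_c$ in $(\log_32,1)$ is realized there, including $0.89$, but at other temperatures and fields than those of [3].

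Two questions remain open. Result 1 controls the upper and lower limits of $n^{-1}\ln Z_n$, but does not show that they coincide when the critical orbit recurs. It also stops at $\beta=1$, although Result 2 holds on both sides. For $\beta>1$ a single attracting cycle forces $P=0$, so the limit $n\to\infty$ there should depend on finer properties of the critical orbit.
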